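\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Ozawa's obstruction to weak amenability]
{A short proof of Ozawa's obstruction to weak amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\IB}{{\mathbb B}}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\varphi}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vt}{\mathbin{\bar{\otimes}}}
\newcommand{\ip}[1]{\mathopen{\langle}#1\mathclose{\rangle}}

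\begin{document}
\begin{abstract}
Ozawa proved that an amenable closed normal subgroup of a weakly amenable
locally compact group has a mean invariant under translations and conjugations.
We give a short proof, in which the approximate identity is replaced by a single
Herz--Schur multiplier on a larger group. The same argument proves the
von Neumann algebra version.
\end{abstract}
\maketitle

\section{Introduction}
A locally compact group $G$ is \emph{weakly amenable} (\cite{ch}) when the constant
function $1$ is a limit, uniformly on compact sets, of functions in the Fourier
algebra whose Herz--Schur norms stay bounded.
Haagerup (\cite{haagerup:u}) found that $\SL(2,\IR)\ltimes\IR^2$ fails this property.
Ozawa and Popa (\cite{cartan}) showed that the bound cannot be $1$ for the wreath
product of a non-trivial group by a non-amenable one.
Ozawa (\cite{ozawa}) then traced both facts to the following obstruction.

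\begin{thmA}[Ozawa]\label{thmA}
If $N$ is an amenable closed normal subgroup of a weakly amenable locally compact
group $G$, then $L^\infty(N)$ has a state which is invariant under all the
transformations $x\mapsto gaxg^{-1}$ of $N$, where $g\in G$ and $a\in N$.
\end{thmA}

This rules out weak amenability for those wreath products and for
$\SL(2,\IZ)\ltimes\IZ^2$. Further applications are due to Knudby (\cite{knudby}),
for Lie groups, and to Fujiwara (\cite{fujiwara}), for Thompson's group $F$.
The theorem has a companion, also from \cite{ozawa}, whose terms are recalled in
Section~\ref{sec:b}.

\begin{thmA}[Ozawa]\label{thmB}
In a finite von Neumann algebra with the weak$^*$ completely bounded approximation
property, all amenable von Neumann subalgebras are weakly compact.
\end{thmA}

The purpose of this note is to simplify the proofs. Our main point is to work on the
group $K$ generated by $\lambda(G)$ and \emph{all} the unitaries of the von Neumann
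algebra of $N$. Amenability of $N$ makes the approximate identity a bounded net of
Herz--Schur multipliers on $K$, so we may pass at once to a pointwise limit.
On $G$ this limit is just $1$, but on $K$ it retains the information we need.
Among the averages of its translates by $G$, any one of least norm is exactly
invariant, and its absolute value gives the state.

The idea of playing a minimal norm against the parallelogram law is Ozawa's; see also
its adaptation by Popa and Vaes (\cite[Section~5]{pv}). In \cite{ozawa} it is applied
to nets on $G$. That requires an equivariant Stinespring factorization, a self-adjoint
approximate identity which is optimal both on $G$ and on $N$, separate arguments for
conjugations and translations, and norm continuity of the absolute value.
None of these is used in our proof of Theorem~\ref{thmA}.
For Theorem~\ref{thmB} we also dispense with the auxiliary $P$-cb norm of \cite{ozawa}.
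The final passage from functionals to vectors follows \cite{cartan,ozawa}.

\section{Preliminaries on Herz--Schur multipliers}\label{sec:schur}
Let $\lambda$ be the left regular representation of a locally compact group $G$, and
let $\cL G=\lambda(G)''$. We identify the Fourier algebra $\cA G$ with the predual of
$\cL G$ by $u(\lambda(s))=u(s)$. Each $u\in\cA G$ has the form
$u(s)=\ip{\lambda(s)f,h}$ with $f,h\in L^2(G)$ and $\|f\|\|h\|=\|u\|$.
We use two classical facts about a closed subgroup $N$ of $G$
(see \cite[Chapter~2]{kl}).
\begin{itemize}
\item (Herz) The map $\lambda_N(a)\mapsto\lambda_G(a)$ extends to an isomorphism of
$\cL N$ onto $\lambda_G(N)''$. We identify these two algebras.
\item (Leptin) If $N$ is amenable, the unit ball of $\cA N$ contains a net $(u_i)$
with $\|u_iv-v\|\to0$ for all $v\in\cA N$.
\end{itemize}

\begin{defn}
A \emph{factorization} of a function $\p$ on $G$ is a pair of bounded continuous maps
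$\xi,\eta$ from $G$ to a Hilbert space such that
\[
\p(y^{-1}x)=\ip{\xi(x),\eta(y)}\qquad(x,y\in G).
\]
The \emph{Herz--Schur norm} $\|\p\|_{\cb}\in[0,\infty]$ is the infimum of
$\|\xi\|_\infty\|\eta\|_\infty$ over all factorizations. It dominates $\|\p\|_\infty$.
Thus $G$ is weakly amenable if there is a net $(\p_n)$ in $\cA G$ with
$\sup_n\|\p_n\|_{\cb}<\infty$ and $\p_n\to1$ uniformly on compact sets.
\end{defn}

On a discrete group, factorizations pass to limits. Indeed, suppose that
$\p(y^{-1}x)=\lim_i\ip{\xi_i(x),\eta_i(y)}$ for all $x,y$ and that
$\limsup_i\|\xi_i\|_\infty\|\eta_i\|_\infty\le c$. Rescaling and taking an ultraproduct
of the Hilbert spaces gives a factorization of $\p$ with $\|\xi\|_\infty\le c$ and
$\|\eta\|_\infty\le1$. In particular, on a discrete group the infimum above is attained,
and $\|\cdot\|_{\cb}$ is lower semicontinuous for pointwise convergence.

\begin{lem}\label{lem:fix}
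Let $\G$ be a subgroup of a discrete group $K$, and let $\p$ be a function on $K$ with
$\|\p\|_{\cb}<\infty$. Then the pointwise closed convex hull $\cC$ of the translates
$\p(g\,\cdot\,h)$, $g,h\in\G$, contains a function which is invariant under left and
right translation by $\G$.
\end{lem}
\begin{proof}
Since $\cC$ is compact, we can choose $\psi\in\cC$ with $c=\|\psi\|_{\cb}$ minimal.
Factorize $\psi$ with $\|\xi\|_\infty\le c$ and $\|\eta\|_\infty\le1$.
Fix $g\in\G$ and $z\in K$, and put $\delta=|\psi(z)-\psi(zg)|$. For \emph{every} $x\in K$,
\[
\delta=|\ip{\xi(x)-\xi(xg),\eta(xz^{-1})}|\le\|\xi(x)-\xi(xg)\|.
\]
By the parallelogram law, $\xi'(x)=\frac12(\xi(x)+\xi(xg))$ satisfies
$\|\xi'\|_\infty^2\le c^2-\delta^2/4$. But $(\xi',\eta)$ is a factorization of
$\frac12(\psi+\psi(\,\cdot\,g))\in\cC$, so $\delta=0$ by minimality.
Left invariance is symmetric, with the roles of $\xi$ and $\eta$ exchanged.
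\end{proof}

The lemma can also be obtained from the Ryll-Nardzewski theorem, since Herz--Schur
multipliers are weakly almost periodic; compare \cite[Section~3]{hkl}.

\section{Proof of Theorem~\ref{thmA}}\label{sec:a}
Let $N$ be an amenable closed normal subgroup of $G$. Since $\lambda(G)$ normalizes
$\cL N$, the set
\[
K=\{T\lambda(s): T\in\cU(\cL N),\ s\in G\}
\]
is a subgroup of the unitary group $\cU(\cL G)$. We give it the discrete topology.
Every $\p\in\cA G$, being a functional on $\cL G$, restricts to a function on $K$.

\begin{lem}\label{lem:K}
One has $\|\p|_K\|_{\cb}\le\|\p\|_{\cb}$ for every $\p\in\cA G$.
\end{lem}
\begin{proof}
Let $\xi,\eta\colon G\to\cH$ be a factorization of $\p$. Write Leptin's net as
$u_i(a)=\ip{\lambda(a)f_i,h_i}$ with $f_i,h_i$ in the unit ball of $L^2(N)$.
For $s,t\in G$, define $\xi_i(s),\eta_i(t)\in L^2(N,\cH)$ and $\p_{s,t}\in\cA N$ by
\begin{gather*}
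\xi_i(s)(b)=f_i(b)\,\xi(b^{-1}s),\qquad \eta_i(t)(b)=h_i(b)\,\eta(b^{-1}t),\\
\p_{s,t}(X)=\p(\lambda(t)^*X\lambda(s))\qquad(X\in\cL N).
\end{gather*}
For $a\in N$ we have
\[
\ip{(\lambda(a)\otimes1)\xi_i(s),\eta_i(t)}
=\int_N f_i(a^{-1}b)\overline{h_i(b)}\,\p(t^{-1}as)\,db=(u_i\p_{s,t})(a).
\]
By normality, $\ip{(X\otimes1)\xi_i(s),\eta_i(t)}=(u_i\p_{s,t})(X)$ for all $X\in\cL N$.
Fix one expression $T\lambda(s)$ for each element of $K$.
For $x=T\lambda(s)$ and $y=S\lambda(t)$ we get
\[
\p(y^{-1}x)=\p_{s,t}(S^*T)=\lim_i\ip{(T\otimes1)\xi_i(s),(S\otimes1)\eta_i(t)}.
\]
The two vectors depend only on $x$ and on $y$ respectively, and their norms are at most
$\|\xi\|_\infty$ and $\|\eta\|_\infty$. Since factorizations pass to limits, we are done.
\end{proof}

The next lemma is a routine use of Day's convexity argument (\cite{day}); compare
\cite[Proposition~3.2]{ct}. Let $Q\subset\IB(H)$ be a von Neumann algebra in standard form,
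with positive cone $H_+$. Each normal state $\omega$ of $Q$ is the vector state of a unique
$\zeta_\omega\in H_+$, and the Powers--St{\o}rmer inequality
$\|\zeta_\omega-\zeta_{\omega'}\|^2\le\|\omega-\omega'\|$ holds
(\cite[Lemma~2.10]{standard}). Also, each $\psi\in Q^*$ has a unique polar decomposition
as a normal functional on $Q^{**}$ (\cite[Theorem~III.4.2]{takesaki}).
Its absolute value $|\psi|$ is positive, has norm $\|\psi\|$, and is given by
$|\psi|(X)=\psi(Xw)$ for a partial isometry $w\in Q^{**}$.

\begin{lem}\label{lem:ext}
For every $\psi\in Q^*$, the functional $|\psi|$ has a positive extension $\theta$ to
$\IB(H)$ such that $\theta\circ\Ad_U=\theta$ for all unitaries $U$ of the following two kinds:
\begin{enumerate}
\item $UQU^*=Q$, $UH_+=H_+$, and $\psi\circ\Ad_U=\psi$ on $Q$;
\item $U\in Q$, and $\psi(UX)=\psi(X)$ for all $X\in Q$.
\end{enumerate}
\end{lem}
\begin{proof}
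We may assume $\|\psi\|=1$. Take normal states $\omega_i$ converging weak$^*$ to $|\psi|$.
If $U$ is of the first kind, then $|\psi|\circ\Ad_U=|\psi|$ by uniqueness of the polar
decomposition, so $\omega_i\circ\Ad_U-\omega_i\to0$ weakly in $Q_*$. Passing to convex
combinations, we may assume that this convergence is in norm for all such $U$. Then
\[
\|U^*\zeta_{\omega_i}-\zeta_{\omega_i}\|^2\le\|\omega_i\circ\Ad_U-\omega_i\|\to0.
\]
So a weak$^*$ cluster point $\theta$ of the vector states of $\zeta_{\omega_i}$ on $\IB(H)$
extends $|\psi|$ and is $\Ad_U$-invariant. If $U$ is of the second kind, then
$\theta(U)=\psi(Uw)=\psi(w)=1$, and $\theta\circ\Ad_U=\theta$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $(\p_n)$ witness the weak amenability of $G$. By Lemma~\ref{lem:K}, the net $(\p_n|_K)$
has a pointwise cluster point $\p$ with $\|\p\|_{\cb}<\infty$, and $\p=1$ on $\G=\lambda(G)$.
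Lemma~\ref{lem:fix} gives a bounded $\G$-bi-invariant function $\psi$ on $K$ with $\psi(1)=1$.
The property of extending to a linear functional on the span of $K$ is preserved by
translations, convex combinations and pointwise limits, so $\psi$ has it.
The extension is bounded on $\cL N$, because it is bounded on the unitaries.
We have thus found a non-zero $\psi\in(\cL N)^*$ with
\[
\psi(\lambda(g)X\lambda(g)^*)=\psi(X)=\psi(\lambda(a)X)
\qquad(g\in G,\ a\in N,\ X\in\cL N).
\]

The algebra $\cL N$ is in standard form on $L^2(N)$. Its cone is the closure of
$\{f*Jf: f\in C_c(N)\}$, where $(Jf)(x)=\Delta_N(x)^{-1/2}\overline{f(x^{-1})}$.
For $g\in G$, let $U_g$ be the unitary on $L^2(N)$ which is a positive multiple of
$f\mapsto f(g^{-1}\,\cdot\,g)$. It commutes with $J$ and respects convolution up to a positive
constant, so it preserves the cone. Moreover, $U_g\lambda(a)U_g^*=\lambda(gag^{-1})$.
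By Lemma~\ref{lem:ext}, there is a state on $\IB(L^2(N))$ which is invariant under
$\Ad_{U_g}$ and $\Ad_{\lambda(a)}$ for all $g\in G$ and $a\in N$.
Its restriction to $L^\infty(N)$ is the required state.
\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{sec:b}
Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let
$P\subset M$ be an amenable von Neumann subalgebra. We write $\hat{x}\in L^2(M)$ for the
vector given by $x\in M$, and $\bar{M}$ for the conjugate algebra. Each $u$ in the normalizer
$\cN(P)=\{u\in\cU(M):uPu^*=P\}$ defines a unitary $\sigma(u)\colon\hat{a}\mapsto\widehat{uau^*}$
on $L^2(P)$.

\begin{defn}
The algebra $M$ has the \emph{weak$^*$ completely bounded approximation property} if $\id_M$
is the point-ultraweak limit of a net $(\p_n)$ of normal finite-rank maps with
$\sup_n\|\p_n\|_{\cb}<\infty$. The subalgebra $P$ is \emph{weakly compact} in $M$
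(\cite{cartan}) if $\tau|_P$ extends to a state on $\IB(L^2(P))$ which is invariant under
conjugation by $\sigma(\cN(P))\cup\cU(P)$.
\end{defn}

This time we put
\[
Q=P\vt\bar{P},\qquad\G=\{u\otimes\bar{u}:u\in\cN(P)\},\qquad K=\cU(Q)\,\G,
\]
so that $K$ is a subgroup of $\cU(M\vt\bar{M})$, again taken to be discrete.
As in \cite{cartan,ozawa}, a normal finite-rank map $\p$ on $M$ gives a normal functional
$\mu_\p$ on $M\vt\bar{M}$, defined by $\mu_\p(a\otimes\bar{b})=\tau(\p(a)b^*)$.
The next lemma replaces Lemma~\ref{lem:K}. The factorization used in its proof is the one
in \cite[Section~4]{ozawa}.

\begin{lem}\label{lem:KB}
One has $\|\mu_\p|_K\|_{\cb}\le\|\p\|_{\cb}$ for every normal finite-rank map $\p$ on $M$.
\end{lem}
\begin{proof}
An amenable von Neumann algebra is semidiscrete, so the representation
$\varsigma(a\otimes\bar{b})\hat{x}=\widehat{axb^*}$ of $M\otimes\bar{P}$ on $L^2(M)$ is
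continuous for the minimal norm (\cite[Sections~3.8 and~9.3]{bo}).
The factorization theorem for completely bounded maps (\cite[Theorem~B.7]{bo}) then provides
a $*$-representation $\pi$ of $M\otimes_{\min}\bar{P}$ and operators $V,W$ such that
\[
\varsigma\circ(\p\otimes\id)=W^*\pi(\,\cdot\,)V,\qquad\|V\|\|W\|\le\|\p\|_{\cb}.
\]
For $u,v\in\cN(P)$, put $\xi(u)=\pi(u\otimes1)V\widehat{u^*}$ and
$\eta(v)=\pi(v\otimes1)W\widehat{v^*}$. If $X=a\otimes\bar{b}$ with $a,b\in P$, then
\[
\mu_\p\bigl((v\otimes\bar{v})^*X(u\otimes\bar{u})\bigr)
=\tau\bigl(v\,\p(v^*au)\,u^*b^*\bigr)=\ip{\pi(X)\xi(u),\eta(v)}.
\]
The two ends therefore agree on the algebraic tensor product $P\otimes\bar{P}$.
By Kaplansky's density theorem, each $T\in\cU(Q)$ is the strong limit of a net $(T_i)$ of
contractions in $P\otimes\bar{P}$. We index all these nets by the strong neighborhoods of $0$.
Fix one expression $T(u\otimes\bar{u})$ for each element of $K$.
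For $x=T(u\otimes\bar{u})$ and $y=S(v\otimes\bar{v})$, we have $S_i^*T_i\to S^*T$ ultraweakly,
and hence
\[
\mu_\p(y^{-1}x)=\lim_i\ip{\pi(T_i)\xi(u),\pi(S_i)\eta(v)}.
\]
The two vectors have norms at most $\|V\|$ and $\|W\|$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $(\p_n)$ be as in the definition. Note that $\mu_{\p_n}(g(a\otimes1)h)\to\tau(a)$ for
$g,h\in\G$ and $a\in P$. Using Lemma~\ref{lem:KB}, we take a pointwise cluster point of
$(\mu_{\p_n}|_K)$, apply Lemma~\ref{lem:fix}, and extend linearly as in Section~\ref{sec:a}.
This gives $\psi\in Q^*$ which is invariant under conjugation by $\G$, is invariant under left
and right multiplication by $v\otimes\bar{v}$ for $v\in\cU(P)$, and satisfies
$\psi(a\otimes1)=\tau(a)$ for $a\in P$. The Hermitian part of $\psi$ has the same properties.
So we may assume that $\psi$ is Hermitian, and then $|\psi|\geq\psi$.

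Apply Lemma~\ref{lem:ext} on $L^2(Q)=L^2(P)\otimes\overline{L^2(P)}$. The unitaries
$\sigma(u)\otimes\overline{\sigma(u)}$ are of the first kind, and the unitaries $v\otimes\bar{v}$
are of the second. Hence $\omega(x)=\theta(x\otimes1)$ is a positive functional on $\IB(L^2(P))$
which is $\Ad_U$-invariant for all $U\in\sigma(\cN(P))\cup\cU(P)$, and $\omega|_P\geq\tau|_P$.

It remains to turn this inequality into an equality. Let $(\pi,\zeta)$ be the GNS representation
and cyclic vector of $\omega$. For $U$ as above, define a unitary $\rho_U$ by
$\rho_U\pi(x)\zeta=\pi(UxU^*)\zeta$. Since $\tau|_P\le\omega|_P$, there is a unique positive
contraction $h$ on the closure of $\pi(P)\zeta$ such that
\[
\ip{h\pi(a)\zeta,\pi(b)\zeta}=\tau(b^*a)\qquad(a,b\in P).
\]
On that subspace $h$ commutes with $\pi(P)$. It also commutes with each $\rho_U$, because $\Ad_U$
preserves $P$ and $\tau|_P$. So the vector $\zeta'=h^{1/2}\zeta$ is fixed by every $\rho_U$, and
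$x\mapsto\ip{\pi(x)\zeta',\zeta'}$ is an invariant state on $\IB(L^2(P))$ which extends $\tau|_P$.
\end{proof}

\end{document}
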